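\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title{Order isomorphisms of cones and lattices of pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Cor}[Lem]{Corollary}
\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\PC{\mathcal{P}}

\begin{document}
\maketitle
\begin{quote}
\noindent\textbf{Abstract}\quad
We determine all uniformly complete Archimedean cones on which every order isomorphism is linear. They are the cones in which no nonzero element has an infimum with every positive element. No extreme ray, order unit, homogeneity or continuity is assumed. For the other uniformly complete cones, we show that order isomorphisms are linear modulo the span of such elements. The proofs rest on a lattice of pseudo-cones attached to the cone.
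\end{quote}

\section{Introduction}
The order defined by a convex cone often determines the linear structure of the space. The classical example is the theorem of Alexandrov, Ovchinnikova \cite{AO} and Zeeman \cite{Ze} on causal automorphisms of Minkowski space. Which other cones behave in this way has been studied by Rothaus \cite{Ro}, Alexandrov \cite{Al}, Noll and Sch\"affer \cite{NS}, Artstein-Avidan and Slomka \cite{AS}, and Lemmens, van Gaans and van Imhoff \cite{LGI}. See also the work on operator algebras and Jordan algebras \cite{Mol,Mor,IR,EK,HO}.

The characterization of the cones on which every order isomorphism is linear is stated as a basic problem in \cite{LGI}. It is solved in finite dimensions \cite{AS}. In infinite dimensions, the general results \cite{NS,LGI} give sufficient conditions which require many extreme rays, whereas a closed cone in a Banach space may have none. Here we solve the problem for all uniformly complete spaces.

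By an \textit{ordered space} we mean a real vector space $X$, ordered by a convex cone $X_+$ with $X_+\cap(-X_+)=\{0\}$ and $X=X_+-X_+$, which is Archimedean: if $jx\le y$ for all positive integers $j$, then $x\le0$. For $e\in X_+$, let $X_e$ be the set of all $x$ such that $-\lambda e\le x\le\lambda e$ for some $\lambda>0$. The infimum of these $\lambda$ is a norm on $X_e$. The space $X$ is \textit{uniformly complete} if every $X_e$ is complete, and $e$ is an \textit{order unit} if $X_e=X$. Every Banach space ordered by a closed, normal, generating cone is uniformly complete.

A nonempty set $U\subset X$ is an \textit{upper set} if $U+X_+\subset U$. Examples are $X_+$ and $X$. A bijection $\Phi$ between subsets of ordered spaces is an \textit{order isomorphism} if
\[
x\le y\Longleftrightarrow\Phi(x)\le\Phi(y).
\]
It is called linear, or affine, if it is the restriction of such a map.

We call $c\in X_+$ a \textit{lattice element} if $\{c,x\}$ has an infimum in $X$ for every $x\in X_+$. Here all lower bounds in $X$ count, not only the positive ones. The linear span of the lattice elements is denoted by $L(X)$. If $c$ is a nonzero lattice element, then
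\[
x\mapsto x+\inf\{c,x\}
\]
is a nonlinear order isomorphism of $X_+$ onto itself; see Lemma \ref{Lem:Nonlinear}. One may ask whether there is any other obstruction to linearity. Our main result says that there is not.

\begin{Thm}\label{Thm:Main}
For a uniformly complete ordered space $X$, the following are equivalent.

(i) $L(X)=\{0\}$, that is, for every nonzero $c\in X_+$ there is $x\in X_+$ such that $\{c,x\}$ has no infimum in $X$.

(ii) Every order isomorphism from an upper set of $X$ onto an upper set of any ordered space is affine.

(iii) Every order isomorphism of $X_+$ onto itself is linear.
\end{Thm}

When $L(X)\neq\{0\}$, all nonlinearity is confined to this subspace. We order $X/L(X)$ by the image of $X_+$ and write $[x]$ for the class of $x$.

\begin{Thm}\label{Thm:Quotient}
Let $X,Y$ be uniformly complete ordered spaces, and let $\Phi$ be an order isomorphism from an upper set $U\subset X$ onto an upper set of $Y$. There are a linear order isomorphism $T\colon X/L(X)\to Y/L(Y)$ and $b\in Y$ such that
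\[
[\Phi(x)]=T[x]+[b]\quad\text{for all }x\in U.
\]
\end{Thm}

By Lemma \ref{Lem:Nonlinear}, $L(X)$ is therefore the smallest subspace modulo which all order automorphisms of $X_+$ are linear. In the presence of order units, $T$ can be lifted.

\begin{Thm}\label{Thm:Unit}
Suppose, in addition, that $X$ and $Y$ have order units. Then
\[
\Phi(x)=g(x)+b+r(x)\quad\text{for all }x\in U,
\]
where $g\colon X\to Y$ is a linear order isomorphism, $b\in Y$, and $r$ takes its values in $L(Y)$. In particular, $X$ and $Y$ are linearly order isomorphic.
\end{Thm}

Order units are needed here, since the coordinatewise square root is an order isomorphism of $\ell^1_+$ onto $\ell^2_+$. We illustrate the criterion with two families of cones.

\begin{Cor}\label{Cor:Examples}
(i) Let $W$ be a real Banach space with $\dim W\ge2$, and order $X=\R\oplus W$ by the cone $\{(t,v):\|v\|\le t\}$. Then the conditions of Theorem \ref{Thm:Main} hold.

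(ii) Let $X$ be the self-adjoint part of a $C^*$-algebra, unital or not. Then the conditions of Theorem \ref{Thm:Main} hold if and only if the algebra has no nonzero commutative closed two-sided ideal.
\end{Cor}

An extreme ray is called engaged if it lies in the span of the other extreme rays. Noll and Sch\"affer \cite{NS} proved linearity when the cone is the sum of its engaged extreme rays. Lemmens, van Gaans and van Imhoff \cite{LGI} only required each positive element to be an infimum of suprema of elements of this sum. Their theorem needs no completeness, but it says nothing about cones without extreme rays, such as those of Corollary \ref{Cor:Examples}(i) with $W=c_0$ or $W=L^1[0,1]$. Our criterion does need completeness (Remark \ref{Rem:Complete}), and we give no characterization for incomplete spaces.

Special cases of Corollary \ref{Cor:Examples}(ii) are known. Moln\'ar \cite{Mol} treated $B(H)$ and Mori \cite{Mor} von Neumann algebras; see El Khatiri \cite{EK} for further results on $C^*$-algebras. Van Imhoff and Roelands \cite{IR} treated atomic JBW-algebras, and JB-algebras under a continuity assumption. Linearity of \textit{homogeneous} order isomorphisms was proved by Sch\"affer \cite{Sc} for order unit spaces, and by Hatori and Oi \cite{HO} for non-unital $C^*$-algebras.

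Our plan resembles that of the classification of dualities of pseudo-cones in $\R^n$ by Xu, Li and Leng \cite{XLL}. They turn the order-theoretic hypothesis into a homomorphism of a lattice of pseudo-cones, use countability to reduce it to monotone maps along rays, and then show that these maps are linear. We show that every order isomorphism of cones induces an isomorphism of suitable lattices of pseudo-cones (Theorem \ref{Thm:Extension}). This again leads to monotone functions of one variable, much as in Kaplansky's work on lattices of continuous functions \cite{Ka}. In the last step we replace the fundamental theorem of affine geometry by a smoothing argument, modeled on that of de Leeuw and Katznelson \cite{LK} for functions that operate on a function space.

Section \ref{Sec:Pre} collects notation and standard facts. Section \ref{Sec:PC} treats the lattice of pseudo-cones and the subspace $L(X)$. The three theorems are proved in Section \ref{Sec:Iso}.

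\section{Preliminaries and notation}\label{Sec:Pre}
Throughout, $X$ and $Y$ are nonzero ordered spaces, and $j$ runs over the positive integers. We use two classical facts.

First, $X$ has a \textit{Dedekind completion} $X^\delta$; see \cite[Chapter 2]{KG}. This is a Dedekind complete vector lattice, containing $X$ as an ordered subspace, in which every $f$ satisfies
\begin{equation}\label{eq:dense}
f=\inf\{x\in X:x\ge f\}=\sup\{x\in X:x\le f\},
\end{equation}
both sets being nonempty. From now on, $\land$, $\lor$, $\inf$, $f^+$, $f^-$ and $|f|$ are taken in $X^\delta$. By \eqref{eq:dense}, two elements $x,y\in X$ have an infimum in $X$ if and only if $x\land y\in X$, and the infimum is then $x\land y$. The lattice $X^\delta$ is Archimedean, and
\begin{equation}\label{eq:distr}
(\inf S)\lor z=\inf\{a\lor z:a\in S\}
\end{equation}
for every nonempty set $S$ which is bounded below.

Second, let $e\in X_+\setminus\{0\}$. By the theorems of Kakutani and Nakano, the vector lattice $(X^\delta)_e$ can be identified with $C(K)$, where $K$ is an extremally disconnected compact Hausdorff space and $e$ is the constant function $\one$; see \cite[Chapter II]{Sch}. In particular, the clopen subsets of $K$ form a base. The norm of $X_e\subset C(K)$ is the supremum norm. Hence $X_e$ is closed in $C(K)$ if $X$ is uniformly complete.

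A cone in a Banach space is \textit{normal} if $0\le x\le y$ implies $\|x\|\le M\|y\|$ for a fixed $M$. In that case a Cauchy sequence in $X_e$ converges in the Banach space, and if the cone is closed, it also converges in $X_e$. Thus the spaces in Corollary \ref{Cor:Examples} are uniformly complete.

For $x,y\in X_+$, write $x\sim y$ if $x\le\lambda y$ and $y\le\lambda x$ for some $\lambda>0$. If $\Phi$ is an order isomorphism from an upper set $U\subset X$ onto an upper set of $Y$ and $a\in U$, then
\[
\Phi_a(x):=\Phi(a+x)-\Phi(a)
\]
defines an order isomorphism of $X_+$ onto $Y_+$.

\begin{Lem}\label{Lem:Limit}
Let $X$ be uniformly complete, $f\in X^\delta$ and $e\in X_+$. If there are $x_j\in X$ with $|f-x_j|\le e/j$, then $f\in X$.
\end{Lem}
\begin{proof}
The sequence $x_j-x_1$ is Cauchy in $X_e$, so it has a limit $x\in X_e$. Then $|f-x_1-x|\le\varepsilon e$ for every $\varepsilon>0$, which gives $f=x_1+x$.
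\end{proof}

Let $K$ be a compact Hausdorff space, and let $E$ be a closed subspace of $C(K)$ containing $\one$. Denote by $B(E)$ the closed subalgebra generated by $E$, and put
\begin{align*}
Z(E)&=\{f\in C(K):fE\subset E\},\\
A(E)&=\{f\in B(E):fB(E)\subset E\},\\
F(E)&=\{k\in K:f(k)=0\text{ for all }f\in A(E)\}.
\end{align*}
Then $Z(E)$ is a closed unital subalgebra of $C(K)$, $A(E)$ is a closed ideal of $B(E)$, and both are contained in $E$. Recall that a closed unital subalgebra of $C(K)$ is a sublattice and contains the reciprocals of its strictly positive elements.

\begin{Lem}\label{Lem:Hull}
(i) If $f\in B(E)$ vanishes on $F(E)$, then $f\in E$.

(ii) If $c\in C(K)$ and $cx^2\in E$ for all $x\in E$, then $c$ vanishes on $F(E)$.
\end{Lem}
\begin{proof}
(i) By the Stone--Weierstrass theorem, $B(E)=C(\Omega)$ for a quotient $\Omega$ of $K$. A closed ideal of $C(\Omega)$ contains every function which vanishes on its zero set. Hence $f\in A(E)\subset E$.

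(ii) By polarization, $cxy\in E$ for all $x,y\in E$. So $cx\in Z(E)$ for all $x\in E$, and in particular $c\in Z(E)$. For $\varepsilon>0$ it follows that $c^2x/(c^2+\varepsilon)\in Z(E)$. Therefore, if $x_1,\dots,x_m\in E$, then
\[
c\Bigl(\frac{c^2}{c^2+\varepsilon}\Bigr)^m x_1\cdots x_m\in Z(E)\subset E.
\]
The factor in front of $x_1\cdots x_m$ differs from $c$ by at most $m|c|\varepsilon/(c^2+\varepsilon)\le m\sqrt\varepsilon/2$. Letting $\varepsilon\to0$, we get $cx_1\cdots x_m\in E$. Thus $c\in A(E)$.
\end{proof}

\section{Pseudo-cones and lattice elements}\label{Sec:PC}
As in \cite{XLL}, a \textit{pseudo-cone} is a nonempty convex set which misses the origin and is stable under multiplication by every $\lambda\ge1$. Put
\[
P(f)=\{x\in X:x\ge f\},\qquad \PC(X)=\{P(f):f\in X^\delta_+\}.
\]
Every member of $\PC(X)$ other than $P(0)=X_+$ is a pseudo-cone. By \eqref{eq:dense}, $f\le h$ if and only if $P(f)\supset P(h)$. Hence $\PC(X)$ is a lattice under inclusion.

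It is not obvious that $\PC(X)$ depends only on the partially ordered set $X_+$, because $P(f)$ is an intersection of translates $a+X_+$ in which $a$ need not be positive. The next lemma is the key to this point.

\begin{Lem}\label{Lem:Key}
Let $S\subset X_+$ be nonempty and $b\in X_+$. Then $\inf S\le b$ if and only if, for all $c,z\in X_+$ with $z\ge b$,
\begin{equation}\label{eq:key}
c\le a\lor z\text{ for all }a\in S\quad\Longrightarrow\quad c\le z.
\end{equation}
\end{Lem}
\begin{proof}
Write $f=\inf S$. If $f\le b\le z$, then the hypothesis of \eqref{eq:key} and \eqref{eq:distr} give $c\le f\lor z=z$.

Conversely, assume \eqref{eq:key}. Fix $u\in S$ and $\varepsilon>0$, and set
\[
c=b+\varepsilon u,\qquad h=f-b-2\varepsilon u.
\]
Let $z\in P(b+h^-)$. Then $z\ge b$ and $z\ge b-h=2c-f$. For every $a\in S$, we obtain
\[
a\lor z\ge\tfrac12(f+z)\ge c.
\]
So $c\le z$ by \eqref{eq:key}. Taking the infimum over $z$ gives $c\le b+h^-$, that is, $\varepsilon u\le h^-$. Since $h^+\le f\le u$, we have $\varepsilon h^+\le h^-$. Together with $h^+\land h^-=0$, this forces $h^+=0$. Hence $f\le b+2\varepsilon u$ for all $\varepsilon>0$, and $f\le b$.
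\end{proof}

\begin{Thm}\label{Thm:Extension}
Let $\Phi\colon X_+\to Y_+$ be an order isomorphism. Then $P\mapsto\Phi(P)$ is a lattice isomorphism of $\PC(X)$ onto $\PC(Y)$, and $\Phi$ extends to an order isomorphism of $X^\delta_+$ onto $Y^\delta_+$.
\end{Thm}
\begin{proof}
For $a,c,z\in X_+$, the relation $c\le a\lor z$ means, by \eqref{eq:dense}, that every common upper bound of $a$ and $z$ in $X_+$ lies above $c$. Thus the condition in Lemma \ref{Lem:Key} involves only the order of $X_+$. Consequently,
\[
\inf S\le b\Longleftrightarrow\inf\Phi(S)\le\Phi(b)
\]
for all nonempty $S\subset X_+$ and $b\in X_+$. Given $f\in X^\delta_+$, take $S=P(f)$ and $f'=\inf\Phi(S)$. We get $\Phi(P(f))=P(f')$. The same argument applies to $\Phi^{-1}$, which proves the first statement. It follows that $f\mapsto f'$ is an order isomorphism of $X^\delta_+$ onto $Y^\delta_+$. Clearly $x'=\Phi(x)$ for $x\in X_+$.
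\end{proof}

We denote the extension by $\Phi$ as well. It fixes $0$ and preserves $\lor$ and arbitrary infima. Next we study the set $L_+(X)$ of lattice elements.

\begin{Lem}\label{Lem:Ideal}
(i) $L_+(X)$ is a convex cone. If $a\in X$ and $0\le a\le c\in L_+(X)$, then $a\in L_+(X)$. Hence $L(X)=L_+(X)-L_+(X)$ and $L(X)\cap X_+=L_+(X)$.

(ii) Let $X$ be uniformly complete, $x\in X$ and $e\in X_+$. If there are $l_j\in L(X)$ with $x\le e/j+l_j$, then $x^+\in L_+(X)$.
\end{Lem}
\begin{proof}
(i) Let $c,d\in L_+(X)$, $x\in X_+$, $\lambda>0$ and $0\le a\le c$. The statement follows from the identities
\begin{align*}
(\lambda c)\land x&=\lambda\bigl(c\land(x/\lambda)\bigr),\\
(c+d)\land x&=(c\land x)+d\land\bigl(x-(c\land x)\bigr),\\
a\land x&=c\land(x+c-a)-(c-a).
\end{align*}
They hold for nonnegative real numbers, and so in $(X^\delta)_e=C(K)$ for a suitable $e$.

(ii) By (i), we may assume $l_j\in L_+(X)$. Since $e/j+l_j-x\in X_+$, the element
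\[
x_j:=(x-e/j)^+=l_j-l_j\land(e/j+l_j-x)
\]
lies in $X$. As $0\le x_j\le l_j$, it is a lattice element. For $z\in X_+$, we have $|x^+-x_j|\le e/j$ and $|(x^+\land z)-(x_j\land z)|\le e/j$. Lemma \ref{Lem:Limit} gives $x^+\in X$ and $x^+\land z\in X$.
\end{proof}

\begin{Lem}\label{Lem:Congruence}
Let $\Phi\colon X_+\to Y_+$ be an order isomorphism and $x,y\in X_+$. Then $x-y\in L(X)$ if and only if $\Phi(x)-\Phi(y)\in L(Y)$.
\end{Lem}
\begin{proof}
Let $a\in X_+$ and $c\in L_+(X)$. By Theorem \ref{Thm:Extension},
\[
\Phi_a(c)\land\Phi_a(z)=\Phi_a(c\land z)\in Y\quad\text{for all }z\in X_+.
\]
So $\Phi(a+c)-\Phi(a)\in L_+(Y)$. If $x-y\in L(X)$, then $x+c=y+d$ with $c,d\in L_+(X)$, and $\Phi(x)-\Phi(y)=\Phi_y(d)-\Phi_x(c)\in L(Y)$. For the converse, use $\Phi^{-1}$.
\end{proof}

\begin{Lem}\label{Lem:Nonlinear}
If $c\in L_+(X)$, then $\Phi(x)=x+(x\land c)$ is an order isomorphism of $X_+$ onto itself, and $2\Phi(c)-\Phi(2c)=c$.
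\end{Lem}
\begin{proof}
Put $\Psi(x)=x-((x/2)\land c)$. Both maps send $X_+$ into itself. They preserve order, since
\[
\Phi(x)=(2x)\land(x+c),\qquad\Psi(x)=(x/2)\lor(x-c).
\]
These formulas define mutually inverse maps when $x$ and $c$ are nonnegative numbers, and hence also in $C(K)$. Finally, $\Phi(c)=2c$ and $\Phi(2c)=3c$.
\end{proof}

We close the section by computing $L(X)$ for the spaces of Corollary \ref{Cor:Examples}. A positive linear functional $\varphi$ is \textit{extremal} if every linear functional $\psi$ with $0\le\psi\le\varphi$ on $X_+$ is a multiple of $\varphi$. The following lemma goes back to Hayes \cite{Ha}.

\begin{Lem}\label{Lem:Extremal}
If $\varphi$ is extremal and $a,b,a\land b\in X$, then $\varphi(a\land b)=\min\{\varphi(a),\varphi(b)\}$.
\end{Lem}
\begin{proof}
The function $p(x,y)=\sup\{\varphi(z):z\in X,\ z\le x,\ z\le y\}$ is finite and superlinear on $X\times X$. By the Hahn--Banach theorem, there are linear functionals $\varphi_1,\varphi_2$ with $p(x,y)\le\varphi_1(x)+\varphi_2(y)$ and equality at $(a,b)$. They are positive, because $p\ge0$ on $X_+\times X_+$. From $p(x,x)=\varphi(x)$ we get $\varphi_1+\varphi_2=\varphi$. So $\varphi_1=t\varphi$ with $t\in[0,1]$, and
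\[
\varphi(a\land b)=p(a,b)=t\varphi(a)+(1-t)\varphi(b)\ge\min\{\varphi(a),\varphi(b)\}.
\]
The reverse inequality is clear.
\end{proof}

\begin{Lem}\label{Lem:IceCream}
For the space $X=\R\oplus W$ of Corollary \ref{Cor:Examples}(i), $L(X)=\{0\}$.
\end{Lem}
\begin{proof}
Let $\Xi$ be the set of extreme points of the unit ball of $W^*$. For $\xi\in\Xi$, the functional $\varphi_\xi(t,w)=t+\xi(w)$ is extremal. By the Krein--Milman theorem, $\|w\|=\max_{\xi\in\Xi}|\xi(w)|$. Suppose that $c=(s,v)$ is a nonzero lattice element, so that $s>0$. For $x\in X_+$, Lemma \ref{Lem:Extremal} shows that
\[
\sigma_x(\xi):=\min\{\varphi_\xi(c),\varphi_\xi(x)\}+\min\{\varphi_{-\xi}(c),\varphi_{-\xi}(x)\}
\]
is twice the first coordinate of $c\land x$. So it does not depend on $\xi\in\Xi$.

If $v=0$, take $x=(s,w)$ with $\|w\|\le s$. Then $\sigma_x(\xi)=2s-|\xi(w)|$, which gives $|\xi(w)|=\|w\|$. Thus each $\xi\in\Xi$ is injective, contrary to $\dim W\ge2$.

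If $v\neq0$, the choice $x=(s,0)$ gives in the same way $|\xi(v)|=\|v\|$ for all $\xi\in\Xi$. Now take $x=(s+\|v\|,w)$ with $\|w\|\le\|v\|$. Whenever $\xi(v)=\|v\|$, we have $\sigma_x(\xi)=2s+\min\{0,\xi(w)\}$. Using both $w$ and $-w$, we see that there is only one such $\xi$. So $\Xi$ has two elements, again contrary to $\dim W\ge2$.
\end{proof}

\begin{Lem}\label{Lem:Cstar}
If $X$ is the self-adjoint part of a $C^*$-algebra $\mathcal A$, then $L(X)$ is the self-adjoint part of the largest commutative closed two-sided ideal of $\mathcal A$.
\end{Lem}
\begin{proof}
Let $I$ be the intersection of the kernels of all irreducible representations of dimension at least two ($I=\mathcal A$ if there are none). The irreducible representations of a closed ideal are exactly the nonzero restrictions of those of $\mathcal A$. Hence $I$ is the largest commutative closed ideal.

Let $c\in L_+(X)$, and let $\pi$ be an irreducible representation on $H$ with $\dim H\ge2$. Its vector states are pure, hence extremal. For $x\in X_+$ and $z=c\land x$, Lemma \ref{Lem:Extremal} shows that $H$ is the union of the kernels of the positive operators $\pi(c-z)$ and $\pi(x-z)$. So one of these operators is zero, and $\pi(x)$ is comparable with $\pi(c)$. The same holds with $tc$ in place of $c$, for $t\ge0$. Suppose $\pi(c)\ne0$. Then the closed sets
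\[
\{t\ge0:t\pi(c)\le\pi(x)\}\quad\text{and}\quad\{t\ge0:\pi(x)\le t\pi(c)\}
\]
are nonempty and cover $[0,\infty)$, so they meet. Thus $\pi(\mathcal A)$ is one-dimensional, a contradiction. It follows that $c\in I$.

Conversely, let $0\le c\in I=C_0(\Omega)$ and $x\in X_+$. Each $\omega\in\Omega$ extends to a character of $\mathcal A$. The function $\omega\mapsto\omega(x)$ is continuous, since locally it equals $\omega(xf)/\omega(f)$ with $f\in I$. Hence $z(\omega)=\min\{\omega(c),\omega(x)\}$ defines an element of $I$. An irreducible representation $\pi$ either is one of these characters or vanishes on $I$. In both cases $\pi(z)$ lies below $\pi(c)$ and $\pi(x)$, and equals one of them. Since the irreducible representations determine the order, $z$ is the infimum of $c$ and $x$.
\end{proof}

By the last two lemmas, Corollary \ref{Cor:Examples} is a consequence of Theorem \ref{Thm:Main}.

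\section{Order isomorphisms}\label{Sec:Iso}
We begin with the smoothing argument. Let $K$ be a compact Hausdorff space, and let $D,E$ be closed subspaces of $C(K)$ containing $\one$. A map $\Theta\colon D_+\to E$ is \textit{pointwise monotone} if
\begin{equation}\label{eq:mono}
x(k)<y(k)\Longrightarrow\Theta(x)(k)\le\Theta(y)(k)
\end{equation}
for all $x,y\in D_+$ and $k\in K$. Such a map need not be continuous. The functions
\[
\gamma_k(t)=\Theta(t\one)(k),\qquad t\ge0,
\]
are nondecreasing, and on each bounded interval they are bounded uniformly in $k$.

\begin{Lem}\label{Lem:Smooth}
Let $\Theta$ be pointwise monotone, and let $\rho$ be a smooth function on $\R$ with compact support in $(0,\infty)$. Put
\[
c_i(k)=\int_0^\infty\gamma_k(t)\rho^{(i)}(t)\,dt,\qquad i=0,1,2.
\]
Then $c_1x\in E$ and $c_2x^2\in E$ for all $x\in D$.
\end{Lem}
\begin{proof}
Let $\rho$ be supported in $[\alpha,\beta]$ with $\alpha>0$. For $x\in D$ with $\|x\|\le\alpha$, define
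\[
R_x(k)=\int_\alpha^\beta\Theta(x+t\one)(k)\,\rho(t)\,dt.
\]
By \eqref{eq:mono}, $\Theta(x+t\one)(k)$ is nondecreasing in $t$. For a partition $\alpha=t_0<\dots<t_m=\beta$ of mesh $\eta$, a telescoping sum gives
\begin{equation}\label{eq:sums}
\sup_K\Bigl|R_x-\sum_{i=1}^m\Theta(x+t_i\one)\int_{t_{i-1}}^{t_i}\rho\,\Bigr|
\le\eta\,\|\rho\|_\infty\,\|\Theta(x+\beta\one)-\Theta(x+\alpha\one)\|.
\end{equation}
Since $E$ is closed, $R_x\in E$.

Fix $k\in K$. For $t>\alpha$, \eqref{eq:mono} shows that $\Theta(x+t\one)(k)$ lies between the left and right limits of $\gamma_k$ at $x(k)+t$. These agree except for countably many $t$. Therefore
\[
R_x(k)=\int_0^\infty\gamma_k(t)\,\rho(t-x(k))\,dt.
\]
The integrand vanishes for $t>\alpha+\beta$. For any $x\in D$, Taylor's formula for $\rho$ now gives
\begin{equation}\label{eq:Taylor}
R_{\varepsilon x}=c_0-\varepsilon c_1x+\tfrac12\varepsilon^2c_2x^2+O(\varepsilon^3)\quad\text{as }\varepsilon\to0+,
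\end{equation}
uniformly on $K$. As $E$ is a closed subspace, $c_0$, $c_1x$ and $c_2x^2$ belong to $E$ in turn.
\end{proof}

\begin{Lem}\label{Lem:Affine}
If $\Theta\colon E_+\to E$ is pointwise monotone and $k\in F(E)$, then $\gamma_k$ is affine on $(0,\infty)$.
\end{Lem}
\begin{proof}
By Lemmas \ref{Lem:Smooth} and \ref{Lem:Hull}(ii), $\int\gamma_k\rho''=0$ for every test function $\rho$ on $(0,\infty)$. So $\gamma_k$ agrees almost everywhere with an affine function. Being monotone, it agrees with it on all of $(0,\infty)$.
\end{proof}

\subsection{Order isomorphisms of general cones}
An order isomorphism $\Phi\colon X_+\to Y_+$ need not map $X_e\cap X_+$ into any space $Y_w$. We therefore work with the mean
\[
M(f,h)=\Phi^{-1}\Bigl(\frac{\Phi(f)+\Phi(h)}2\Bigr),\qquad f,h\in X^\delta_+,
\]
which is defined by Theorem \ref{Thm:Extension}. It is symmetric, preserves order in each variable, maps $X_+\times X_+$ into $X_+$, and satisfies $M(f,f)=f$. In particular,
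\begin{equation}\label{eq:between}
0\le M(f,h)\le f\lor h.
\end{equation}

\begin{Lem}\label{Lem:Mean}
Let $X$ be uniformly complete. If $x,y\in X_+$ and $x\sim y$, then
\[
d:=M(x,y)-\frac{x+y}2\in L(X).
\]
\end{Lem}
\begin{proof}
We may assume $x\ne0$. Let $z\in X_+$ be arbitrary and put $e=x+y+z$. Identify $(X^\delta)_e$ with $C(K)$, and write $E=X_e$. By \eqref{eq:between}, $M$ maps $C(K)_+\times C(K)_+$ into $C(K)_+$, and $E_+\times E_+$ into $E_+$.

\medskip
\noindent\textit{Assertion I.} Let $Q\subset K$ be clopen and $f,f',h,h'\in C(K)_+$. If $f\le f'$ and $h\le h'$ on $Q$, then $M(f,h)\le M(f',h')$ on $Q$.
\medskip

Let $\chi$ be the indicator function of $Q$. Put $f_1=\chi f$, $f_2=f-f_1$, and define $h_1,h_2$ in the same way. Since $\Phi$ preserves $0$ and $\land$, each of $\Phi(f_1),\Phi(h_1)$ is disjoint from each of $\Phi(f_2),\Phi(h_2)$. The supremum of two disjoint positive elements is their sum, and $\Phi$ preserves $\lor$. Hence
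\[
\frac{\Phi(f)+\Phi(h)}2=\frac{\Phi(f_1)+\Phi(h_1)}2\lor\frac{\Phi(f_2)+\Phi(h_2)}2,
\]
and so $M(f,h)=M(f_1,h_1)\lor M(f_2,h_2)$. By \eqref{eq:between}, the first term vanishes off $Q$ and the second vanishes on $Q$. Thus $\chi M(f,h)=M(\chi f,\chi h)$. Assertion I now follows from the monotonicity of $M$.

\medskip
\noindent\textit{Assertion II.} If $k\in F(E)$ and $s,t>0$, then $M(s\one,t\one)(k)=(s+t)/2$.
\medskip

Write $G(s,t)=M(s\one,t\one)(k)$. For fixed $t$, the map $M(\cdot,t\one)\colon E_+\to E$ is pointwise monotone by Assertion I, because a strict inequality at a point persists on a clopen neighborhood. By Lemma \ref{Lem:Affine}, $G$ is affine in $s$. As $G$ is symmetric, it has the form
\[
G(s,t)=\lambda_0+\lambda_1(s+t)+\lambda_2st.
\]
The identity $G(s,s)=s$ gives $\lambda_0=\lambda_2=0$ and $\lambda_1=1/2$.

\medskip
\noindent\textit{Assertion III.} The function $d$ vanishes on $F(E)$.
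\medskip

Let $k\in F(E)$. Since $x\sim y$, the numbers $s=x(k)$ and $t=y(k)$ are both zero or both positive. In the first case $d(k)=0$ by \eqref{eq:between}. In the second case, Assertion I gives
\[
G(s-\varepsilon,t-\varepsilon)\le M(x,y)(k)\le G(s+\varepsilon,t+\varepsilon)
\]
for small $\varepsilon>0$, and $d(k)=0$ by Assertion II.

\medskip
The functions $d^+$, $d^-$, $d^+\land z$ and $d^-\land z$ belong to $B(E)$ and vanish on $F(E)$. By Lemma \ref{Lem:Hull}(i), they lie in $E\subset X$. The elements $d^\pm$ of $X^\delta$ do not depend on $z$, and $z\in X_+$ was arbitrary. So $d^+$ and $d^-$ are lattice elements, and $d\in L(X)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm:Main}}]
An order isomorphism of $X_+$ onto itself fixes $0$, so (ii) implies (iii). By Lemma \ref{Lem:Nonlinear}, (iii) implies (i).

Assume (i), and first let $\Phi\colon X_+\to Y_+$ be an order isomorphism. Lemma \ref{Lem:Mean} gives
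\begin{equation}\label{eq:Jensen}
2\Phi\Bigl(\frac{x+y}2\Bigr)=\Phi(x)+\Phi(y)
\end{equation}
whenever $x\sim y$. For arbitrary $x,y\in X_+$, put $v=x+y$. Then $x+v/j\sim y+v/j$. For every $a\in X_+$, the sequence $a+v/j$ decreases to $a$ in $X^\delta$, so $\Phi(a+v/j)$ decreases to $\Phi(a)$ in $Y^\delta$ by Theorem \ref{Thm:Extension}. Taking infima, we obtain \eqref{eq:Jensen} for all $x,y\in X_+$.

Since $\Phi(0)=0$, the map $\Phi$ is additive, and hence homogeneous for nonnegative rational scalars. As it preserves order and $Y$ is Archimedean, it is positively homogeneous. Thus it extends to a linear map on $X=X_+-X_+$.

Now let $\Phi$ be defined on an upper set $U$. Applying the above to $\Phi_a$, we see that $\Phi$ agrees with an affine map on $a+X_+$ for each $a\in U$. Two points $a,a'\in U$ have a common upper bound $a''$. The corresponding affine maps agree on $a''+X_+$, whose affine hull is $X$. So they coincide, and (ii) holds.
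\end{proof}

\begin{Rem}\label{Rem:Complete}
Uniform completeness cannot be omitted. Let $X=C^1[0,1]$ with the pointwise order. An infimum of two elements, if it exists, is their pointwise minimum. For nonzero $c\ge0$, choose $t\in(0,1)$ and $x\in X_+$ with $x(t)=c(t)>0$ and $x'(t)\ne c'(t)$. Then $\min\{c,x\}\notin X$. Hence $L(X)=\{0\}$, although $x\mapsto x+x^2$ is a nonlinear order isomorphism of $X_+$ onto itself.
\end{Rem}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm:Quotient}}]
First let $\Phi\colon X_+\to Y_+$, and write $\equiv$ for congruence modulo $L(Y)$. By Lemmas \ref{Lem:Mean} and \ref{Lem:Congruence},
\begin{equation}\label{eq:JensenL}
2\Phi\Bigl(\frac{x+y}2\Bigr)\equiv\Phi(x)+\Phi(y)
\end{equation}
whenever $x\sim y$. The subspace $L(Y)$ need not be closed under order limits, so we remove this restriction in a different way.

\medskip
\noindent\textit{Assertion I.} $\Phi(2x)\equiv2\Phi(x)$ for all $x\in X_+$.
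\medskip

Put $u=\Phi(2x)-\Phi(x)\in Y_+$ and $w=2\Phi(x)-\Phi(2x)$. For fixed $j$, \eqref{eq:JensenL} shows that the classes of $\Phi(ix/j)$, $i=1,\dots,2j$, form an arithmetic progression. Its difference is $[u]/j$, and hence
\begin{equation}\label{eq:jump}
\Phi(x/j)\equiv w+u/j.
\end{equation}
Since $\Phi(x/j)\ge0$, we have $-w\le u/j+l_j$ with $l_j\in L(Y)$. Lemma \ref{Lem:Ideal}(ii) gives $w^-\in L_+(Y)$. Therefore $w^+=w+w^-\in Y_+$ and $w^+\equiv w$.

By \eqref{eq:jump} and $u\ge0$, there are $l_j'\in L_+(Y)$ with $w^+\le\Phi(x/j)+l_j'$. Lemma \ref{Lem:Congruence} yields
\[
0\le\Phi^{-1}(w^+)\le\Phi^{-1}\bigl(\Phi(x/j)+l_j'\bigr)\in x/j+L(X).
\]
Applying Lemma \ref{Lem:Ideal}(ii) in $X$, we get $\Phi^{-1}(w^+)\in L(X)$. So $w^+\in L(Y)$ by Lemma \ref{Lem:Congruence}, and $w\equiv0$.

\medskip
\noindent\textit{Assertion II.} $\Phi(x+y)\equiv\Phi(x)+\Phi(y)$ and $\Phi(\lambda x)\equiv\lambda\Phi(x)$ for all $x,y\in X_+$ and $\lambda\ge0$.
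\medskip

Put $v=x+y$. Assertion I, applied to $\Phi_a$, gives
\[
\Phi(a)\equiv2\Phi(a+v)-\Phi(a+2v)\quad\text{for all }a\in X_+.
\]
Use this with $a=x$, $a=y$ and $a=(x+y)/2$. Since $x+v\sim y+v$ and $x+2v\sim y+2v$, it follows that \eqref{eq:JensenL} holds for $x,y$. Together with Assertion I, this gives additivity, and hence homogeneity for rational $\lambda$.

For $\lambda>0$, choose rational numbers $0<\mu\le\lambda\le\nu$ with $\nu-\mu\le1/j$. From $\Phi(\mu x)\le\Phi(\lambda x)\le\Phi(\nu x)$, we see that each of $\pm(\Phi(\lambda x)-\lambda\Phi(x))$ lies below an element of $\Phi(x)/j+L(Y)$. By Lemma \ref{Lem:Ideal}(ii), the positive and negative parts of $\Phi(\lambda x)-\lambda\Phi(x)$ belong to $L(Y)$. This proves Assertion II.

\medskip
Thus $x\mapsto[\Phi(x)]$ extends to a linear map of $X$ onto $Y/L(Y)$. Its kernel is $L(X)$ by Lemma \ref{Lem:Congruence}, and it sends $X_+$ onto the image of $Y_+$. So it induces the required $T$.

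For a general upper set $U$, apply this to each $\Phi_a$. The resulting affine maps $X\to Y/L(Y)$ coincide, as at the end of the proof of Theorem \ref{Thm:Main}.
\end{proof}

\subsection{Order isomorphisms of spaces with order units}
It remains to lift $T$. Here we use the first order term in Lemma \ref{Lem:Smooth}.

\begin{proof}[\textbf{Proof of Theorem \ref{Thm:Unit}}]
Let $T$ be as in Theorem \ref{Thm:Quotient}. It suffices to find a linear order isomorphism $g\colon X\to Y$ with $[g(x)]=T[x]$. Replacing $\Phi$ by some $\Phi_a$ does not change $T$, so we assume $\Phi\colon X_+\to Y_+$. By means of the order units, write $X^\delta=C(K)$ and $Y^\delta=C(K')$. Then $X$ and $Y$ are closed subspaces containing the constants.

\medskip
\noindent\textit{Assertion I.} One can identify $K'$ with $K$ so that $\Phi$ is pointwise monotone.
\medskip

For a clopen set $Q$, let $C_Q$ be the set of nonnegative continuous functions vanishing off $Q$. Since $K$ is extremally disconnected, the sets $C_Q$ are exactly the sets
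\[
\{f\in C(K)_+:f\land h=0\text{ for all }h\in S\},\qquad S\subset C(K)_+.
\]
The same holds for $K'$. By Theorem \ref{Thm:Extension}, $\Phi(C_Q)=C_{\theta(Q)}$ for an isomorphism $\theta$ between the Boolean algebras of clopen sets. By Stone duality, we may identify $K'$ with $K$ so that $\theta$ is the identity.

If $\chi$ is the indicator function of $Q$ and $f\ge0$, then $\chi f$ is the largest element of $C_Q$ below $f$. Hence $\Phi(\chi f)=\chi\Phi(f)$. If $x(k)<y(k)$, then $\chi x\le\chi y$ for some clopen $Q$ containing $k$, and so $\Phi(x)(k)\le\Phi(y)(k)$.

\medskip
Choose $N>1$ with $N\one\ge\Phi^{-1}(\Phi(\one)+\one)$, and a test function $\rho\ge0$ on $(0,\infty)$ which equals $1$ on $[1,N]$. Apply Lemma \ref{Lem:Smooth} with $\Theta=\Phi$, $D=X$ and $E=Y$, and put $p=-c_1$.

\medskip
\noindent\textit{Assertion II.} Multiplication by $p$ is a linear order isomorphism of $X$ onto $Y$.
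\medskip

Lemma \ref{Lem:Smooth} gives $pX\subset Y$. Integration by parts gives
\[
p(k)=\int\rho\,d\gamma_k\ge\gamma_k(N)-\gamma_k(1)\ge1.
\]
In the same way, $\Phi^{-1}$ provides a function $q\ge\one$ with $qY\subset X$. Then $pq\in Z(Y)$, and so $(pq)^{-1}\in Z(Y)$. For $y\in Y$, it follows that $y/p=q\,(pq)^{-1}y\in X$. This proves Assertion II.

\medskip
Put $\kappa=\int\rho$ and $g(x)=px/\kappa$. By Lemma \ref{Lem:Ideal}(ii) with $e=\one$, the subspace $L(Y)$ is closed in $C(K)$. For $x\in X$, small $\varepsilon>0$ and $t\in[\alpha,\beta]$, Theorem \ref{Thm:Quotient} gives
\[
[\Phi(\varepsilon x+t\one)-\Phi(t\one)]=\varepsilon T[x].
\]
By \eqref{eq:sums}, it follows that $[R_{\varepsilon x}-R_0]=\varepsilon\kappa T[x]$. Dividing by $\varepsilon$ and using \eqref{eq:Taylor}, we obtain $[px]=\kappa T[x]$. Hence $[g(x)]=T[x]$, as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} A. D. Alexandrov, A contribution to chronogeometry, Canad. J. Math. 19 (1967), 1119--1128.

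\bibitem{AO} A. D. Alexandrov and V. V. Ovchinnikova, Notes on the foundations of relativity theory, Vestnik Leningrad. Univ. 11 (1953), 95--110.

\bibitem{AS} S. Artstein-Avidan and B. A. Slomka, Order isomorphisms in cones and a characterization of duality for ellipsoids, Selecta Math. (N.S.) 18 (2012), 391--415.

\bibitem{EK} Y. El Khatiri, Order isomorphisms in $C^*$-algebras, arXiv:2601.14873.

\bibitem{HO} O. Hatori and S. Oi, Order isomorphisms on positive cones of non-unital $C^*$-algebras, arXiv:2609.21339.

\bibitem{Ha} A. Hayes, Indecomposable positive additive functionals, J. London Math. Soc. 41 (1966), 318--322.

\bibitem{IR} H. van Imhoff and M. Roelands, Order isomorphisms between cones of JB-algebras, Studia Math. 254 (2020), 179--198.

\bibitem{KG} A. Kalauch and O. van Gaans, Pre-Riesz Spaces, De Gruyter, Berlin, 2019.

\bibitem{Ka} I. Kaplansky, Lattices of continuous functions, Bull. Amer. Math. Soc. 53 (1947), 617--623; II, Amer. J. Math. 70 (1948), 626--634.

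\bibitem{LK} K. de Leeuw and Y. Katznelson, Functions that operate on non-self-adjoint algebras, J. Analyse Math. 11 (1963), 207--219.

\bibitem{LGI} B. Lemmens, O. van Gaans and H. van Imhoff, On the linearity of order-isomorphisms, Canad. J. Math. 73 (2021), 399--416.

\bibitem{Mol} L. Moln\'ar, Order-automorphisms of the set of bounded observables, J. Math. Phys. 42 (2001), 5904--5909.

\bibitem{Mor} M. Mori, Order isomorphisms of operator intervals in von Neumann algebras, Integral Equations Operator Theory 91 (2019), Paper No. 11.

\bibitem{NS} W. Noll and J. J. Sch\"affer, Order-isomorphisms in affine spaces, Ann. Mat. Pura Appl. (4) 117 (1978), 243--262.

\bibitem{Ro} O. S. Rothaus, Order isomorphisms of cones, Proc. Amer. Math. Soc. 17 (1966), 1284--1288.

\bibitem{Sch} H. H. Schaefer, Banach Lattices and Positive Operators, Springer, Berlin, 1974.

\bibitem{Sc} J. J. Sch\"affer, Orders, gauge, and distance in faceless linear cones. II. Gauge-preserving bijections are cone-isomorphisms, Arch. Rational Mech. Anal. 67 (1978), 305--313.

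\bibitem{XLL} Y. Xu, J. Li and G. Leng, Dualities and endomorphisms of pseudo-cones, Adv. in Appl. Math. 142 (2023), Paper No. 102434.

\bibitem{Ze} E. C. Zeeman, Causality implies the Lorentz group, J. Math. Phys. 5 (1964), 490--493.
\end{thebibliography}

\end{document}
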